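# From Cramér's theorem to big jumps: exact large deviations of censored and truncated heavy-tailed sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics of the probability that a sum of $n$ heavy-tailed variables of finite variance, censored or truncated at level $M$, exceeds $x$. The results hold as $n,M\to\infty$ at any relative speed, for all $0\le x\le(1-\varepsilon)nM$. They connect Cramér's theory with the big-jump theory and show where each fails. For censoring at $M\gg\sqrt{n\log n}$, the fewest-big-jumps principle breaks down at $x\asymp M\log^2M$, through an infinite sequence of explicit thresholds. Cramér's formula becomes valid for $x\gg M\log^3M$, and at $x\asymp M\log^3M$ it must be multiplied by a theta function. For truncation the corresponding scales are $M\log M$ and $M\log^2M$.

## 1. Introduction

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with law $F$ and tail $V(t)=\mathbf P(\xi>t)$, and let $S_n=\xi_1+\dots+\xi_n$. We study two probabilities, distinguished by an index $w$:
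$$
Q=\mathbf P\Big(\sum_{i\le n}\xi_i\wedge M>x\Big)\qquad(\text{censoring},\ w=1),
$$
$$
Q=\mathbf P\Big(S_n>x,\ \max_{i\le n}\xi_i\le M\Big)\qquad(\text{truncation},\ w=0).
$$
We assume throughout:

**(A1)** $\mathbf E\xi=0$, $\mathbf E\xi^2=1$, and $\mathbf E|\xi|^{2+2\eta}<\infty$ for some $\eta\in(0,1/2]$.

**(A2)** $V$ is regularly varying of index $-\alpha<-2$, and $F(t,t+\Delta]\sim\alpha\Delta V(t)/t$ as $t\to\infty$ for some $\Delta>0$.

Condition (A2) covers regularly varying densities and regularly varying lattice probabilities. All limits are taken along arbitrary sequences with
$$
n\to\infty,\qquad M\to\infty,\qquad 0\le x\le(1-\varepsilon_0)nM,
$$
where $\varepsilon_0>0$ is fixed. We write
$$
p=V(M),\qquad \Pi=np,\qquad z=x/M,\qquad \ell=\log(1/\Pi).
$$
If $n=O(M^2)$, then $\ell\asymp\log M$. The variable $\zeta$ is standard normal, $\bar\Phi=1-\Phi$ is its tail, and $\phi_v$ is the centred normal density of variance $v$.

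### Known results

For fixed $M$, the theory of Cramér [6], Petrov [12] and Höglund [9] applies. Without a cut-off, Nagaev's theorem ([11, Theorem 1.9]; see also [13]) and the central limit theorem give
$$
\mathbf P(S_n>y)\sim\bar\Phi(y/\sqrt n)+nV(y\vee\sqrt n)\quad\text{uniformly in }y\in\mathbb R.\tag{1.1}
$$
For a growing cut-off, the following is known.

* The Fuk–Nagaev inequalities [7] and their refinements [2] give upper bounds for $w=0$.
* Chakrabarty [3] found exact asymptotics for fixed $z$ when $M\gg\sqrt{n\log n}$, and logarithmic asymptotics when $\Pi\to\infty$. In [4] he treated a truncated model at integer $z$, with the restriction $z\le\alpha$ when the variance is finite.
* Kerriou and Mörters [10] proved the *fewest-big-jumps principle* for $M=n$ and fixed non-integer $z$: the deviation is produced by exactly $\lceil z\rceil$ big jumps.
* Chong and Borovkov [5] found the asymptotics for $w=1$ throughout the range $M\gg\sqrt{n\log n}$, $z=O(1)$. They note that $z$ may also grow at an unspecified, sufficiently slow rate.
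* Berger, Birkner and Yuan [1] found exact asymptotics for $w=0$ and $M\sim n/x$, where no big jump occurs. In [1, §4.4] they expect about $\lceil x/M\rceil$ jumps near the cut-off when $x$ is large. They ask for the transition between Gaussian and multiple-big-jump behaviour.

### What is new

Theorems 1–3 determine $Q$ up to a factor $1+o(1)$ in the whole range above, for both models. This includes the transition asked about in [1], for tail probabilities under (A1)–(A2).

Theorems 4 and 5 describe the number $N$ of big jumps, given the deviation. For $M\gg\sqrt{n\log n}$ there are five regimes. In the first two rows, $z$ stays away from the integers.

| Range of $z=x/M$ | Behaviour |
|---|---|
| $1\ll z\ll\ell^{1+w}$ | $N=\lceil z\rceil$ |
| $z\asymp\ell^{1+w}$ | $N-\lceil z\rceil$ increases by one at each of a sequence of explicit thresholds |
| $\ell^{1+w}\ll z\ll\ell^{2+w}$ | $N-z\to\infty$, but $N$ is concentrated on two values |
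| $z\asymp\ell^{2+w}$ | $N$ is discrete Gaussian, and Cramér's formula acquires a theta-function factor |
| $z\gg\ell^{2+w}$ | $N$ is Gaussian, and Cramér's formula holds |

Our hypotheses are stronger than those of [5]. We use a local condition because, for large $z$, the answer involves the mass of $F$ within distance $o(M)$ of $M$. Similar conditions appear in [4, 10]. We do not treat infinite variance or the extreme edge $x\sim nM$.

## 2. Results

Put $G=F|_{(-\infty,M]}+wp\,\delta_M$, so that $Q=G^{*n}(x,\infty)$. Let $\mathbf P^*$ be $G^{\otimes n}$ restricted to the event that the sum exceeds $x$, and normalised.

Fix $\delta=\eta/(2\alpha)$. Call a summand *big* if it exceeds $\delta M$, and let $N$ be the number of big summands. Define
$$
\varphi(\lambda)=\int e^{\lambda t}G(dt),\qquad B(\lambda)=\int_{(\delta M,M]}e^{\lambda t}G(dt).
$$
For any tilt $\lambda$ we write $\theta=\lambda M$. The regimes are separated by the parameter
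$$
\chi=\frac n{M^2}+\frac z{(\log M)^{2+w}}.
$$
Every sequence has a subsequence along which either $\chi$ is bounded below, or $\chi\to0$ and $z$ has a limit in $[0,\infty]$. The next three theorems therefore cover all cases.

### 2.1. Cramér's formula and its correction

Let $\lambda>0$ solve $n(\log\varphi)'(\lambda)=x$, and put $v=n\lambda^2(\log\varphi)''(\lambda)$. The Cramér–Esscher approximation to $Q$ is
$$
\mathcal E=e^{-\lambda x}\varphi(\lambda)^n\,e^{v/2}\,\bar\Phi(\sqrt v).
$$
Put $q=B(\lambda)/\varphi(\lambda)$, $\mu=nq$, $\omega_j=\binom njq^j(1-q)^{n-j}$, and
$$
\rho=\frac{n-\mu}{M^2}+\frac{(2\alpha)^w\mu}{(1+\theta)^{2+w}},\qquad
\Theta=\sqrt{2\pi\big(\rho+\mu(1-q)\big)}\ \sum_j\omega_j\,\phi_\rho(j-\mu).
$$
We also use the theta function
$$
\vartheta(\mu,\rho)=\sum_{j\in\mathbb Z}\phi_\rho(j-\mu)=1+2\sum_{l\ge1}e^{-2\pi^2l^2\rho}\cos(2\pi l\mu).
$$

**Theorem 1.** *Suppose $\liminf\chi>0$. Then $\Theta\asymp1$ and*
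$$
Q\sim\Theta\,\mathcal E.
$$
*If $\chi\to\infty$, then $\Theta\to1$. If $\mu\to\infty$ and $\rho=O(1)$, then $\Theta=\vartheta(\mu,\rho)+o(1)$. If $\theta\to\infty$, the $\mathbf P^*$-law of $N$ is within $o(1)$, in total variation, of the law proportional to $\omega_j\phi_\rho(j-\mu)$.*

### 2.2. A growing number of jumps

When $\chi\to0$, each possible number of jumps needs its own tilt. Let $\lambda_j$ minimise
$$
\mathcal C_j(\lambda)=\binom njB(\lambda)^j\,e^{-\lambda x+(n-j)\lambda^2/2}
$$
over $\lambda\ge0$, and let $\mathcal C_j$ be the minimum value. Put $\theta_j=\lambda_jM$, $a_j=j(\alpha/\theta_j)^w$ and $b_j=(n-j)\lambda_j^2$. Define $T_j=\mathcal C_j\,J_w(a_j,b_j)$, where
$$
J_0(a,b)=\frac1{\sqrt{2\pi(a+b)}},\qquad
J_1(a,b)=\int_0^\infty e^{-a-u}I_0(2\sqrt{au})\,\phi_b(u-a)\,du,
$$
and $I_0$ is the modified Bessel function. Set $T_j=0$ if $b_j=0$.

**Theorem 2.** *Suppose $n=O(M^2)$, $z\to\infty$ and $z\le(\log M)^4$. Let $k$ be an integer nearest to $z$, and put*
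$$
R=w\binom nkp^k\,(n-k)\,V\big((x-kM)\vee\sqrt n\big).
$$
*Then*
$$
Q\sim R+\sum_jT_j,\qquad \sum_j\Big|\mathbf P^*(N=j)-\frac{T_j+R\mathbf 1_{\{j=k\}}}Q\Big|\to0.
$$

### 2.3. A bounded number of jumps

Let $H=G|_{(\sqrt n,M]}$. For $u\le0$ put $f_j(u)=0$. For $u>0$ put $f_j(u)=1$ if $w=1$, and $f_j(u)=(\alpha u)^j/j!$ if $w=0$.

**Theorem 3.** *Suppose $n=o(M^2)$ and $z\to z_0\in[0,\infty)$. With $k=\lfloor z_0\rfloor$,*
$$
Q\sim\sum_{j=0}^k\frac{\Pi^j}{j!}\,\mathbf Ef_j\Big(j-z+\frac{\sqrt{n-j}}M\,\zeta\Big)+\frac{n^{k+1}}{(k+1)!}\,H^{*(k+1)}(x,\infty).
$$

The case $w=1$, $M\gg\sqrt{n\log n}$ of Theorem 3 is the range treated in [5].

### 2.4. The transitions

Put $e_1(t)=\alpha/t$ and $e_0(t)=-\log t$.

**Theorem 4 (breakdown of the fewest-big-jumps principle).** *Suppose $n=O(M^2)$, $z\to\infty$, and*
$$
\frac{n\ell}{M^2}\to\sigma\in[0,\infty),\qquad \frac z{\ell^{1+w}}\to\kappa\in[0,\infty),\qquad \lceil z\rceil-z\to d\in(0,1).
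$$
*If the function*
$$
\mathcal F(r)=-r+\inf_{t>0}\big\{(r+d)t+\sigma t^2/2+\kappa e_w(t)\big\}
$$
*has a unique maximiser $r_*$ on $\mathbb Z$, then $\mathbf P^*(N=\lceil z\rceil+r_*)\to1$.*

*In particular, let $\sigma=0$, and for $r\ge0$ put*
$$
\kappa_r=\frac{\big(\sqrt{r+d}+\sqrt{r+d+1}\big)^2}{4\alpha}\quad(w=1),\qquad
\kappa_r=\frac1{\log\big(1+\frac1{r+d}\big)}\quad(w=0).
$$
*If $\kappa\notin\{\kappa_0,\kappa_1,\dots\}$, then $r_*=\#\{r\ge0:\kappa_r<\kappa\}$.*

The principle can also fail in the other direction. For $\kappa=0$ and $\sigma>(1-d)^2/2$ one has $\mathcal F(-1)>\mathcal F(0)$, so a Gaussian deviation replaces some of the jumps.

**Theorem 5.** *Suppose $M\gg\sqrt{n\log n}$ and $z\gg\ell^{1+w}$. Put $\tau=\log(z/\Pi)$. Then*
$$
\frac{N-z}{\alpha^wz/\tau^{1+w}}\to1\quad\text{in }\mathbf P^*\text{-probability}.
$$
*Moreover:*

1. *If $z\ll\ell^{2+w}$, there are integers $j_n$ with $\mathbf P^*(N\in\{j_n,j_n+1\})\to1$.*
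2. *If $(2\alpha)^wz/\ell^{2+w}\to\rho_0\in(0,\infty)$, then $Q\sim\vartheta(\mu,\rho_0)\,\mathcal E$ and, uniformly in $j$,*
$$
\mathbf P^*(N=j)=\frac{\phi_{\rho_0}(j-\mu)}{\vartheta(\mu,\rho_0)}+o(1).
$$
3. *If $z\gg\ell^{2+w}$, then $Q\sim\mathcal E$, $\rho\sim(2\alpha)^wz/\tau^{2+w}$, and $(N-\mu)/\sqrt\rho\Rightarrow\zeta$ under $\mathbf P^*$.*

**Corollary 6 (domain of Cramér's formula).** *If $M=o(\sqrt n)$, then $Q\sim\mathcal E$ uniformly in $0\le x\le(1-\varepsilon_0)nM$. If $n=O(M^2)$ and $\log M=o(n^{1/3})$, then $Q\sim\mathcal E$ uniformly in $x_n\le x\le(1-\varepsilon_0)nM$ if and only if $x_n\gg M(\log M)^{2+w}$.*

The two scales have a simple explanation. Under the relevant tilt $\theta\approx\ell$, a big jump falls short of $M$ by an amount with mean of order $M/\ell^{1+w}$ and variance of order $M^2/\ell^{2+w}$. Extra jumps appear when the total shortfall of $z$ jumps reaches $M$. The discreteness of $N$ stops mattering only when the fluctuations of that total exceed $M$.

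## 3. Preliminaries

The positive constants $c,C$ may change from line to line. We pass to subsequences freely. Estimates proved for arbitrary sequences of parameters hold uniformly in those parameters. The *weight* of an event is its $G^{\otimes n}$-measure.

Put $\psi(u)=e^{-u}\mathbf 1_{\{u>0\}}$. Let $G_1,\dots,G_n$ be finite measures with transforms $\varphi_l(\lambda)$, and let $X_l$ be independent with laws $e^{\lambda t}G_l(dt)/\varphi_l(\lambda)$. Cramér's tilting identity is
$$
G_1*\dots*G_n(x,\infty)=e^{-\lambda x}\prod_l\varphi_l(\lambda)\cdot\mathbf E\psi\Big(\lambda\Big(\sum_lX_l-x\Big)\Big).\tag{3.1}
$$
Since $\psi\le1$, it contains Chernoff's bound.

Potter's bound gives $V(t)\le Cp(M/t)^{\alpha+1}$ for $1\le t\le M$. Summing (A2) gives, for each fixed $\epsilon>0$,
$$
F[M-u,M]\le\frac{C(u+1)p}M\quad(0\le u\le(1-\epsilon)M),\qquad
F[M-u,M]\sim\frac{\alpha up}M\quad(1\ll u\ll M).\tag{3.2}
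$$

Define $\lambda_h=\eta(\log h)/h$ and $A_h(\lambda)=\mathbf E[e^{\lambda\xi};\xi\le h]$. Let $U$ have law $e^{\lambda t}F(dt)/A_h(\lambda)$ on $(-\infty,h]$.

**Lemma 1 (small summands).** *If $h\to\infty$ and $0\le\lambda\le\lambda_h$, then*
$$
\log A_h(\lambda)=\lambda^2/2+O(\lambda_h^{2+\eta}),\qquad \mathbf EU=\lambda+O(\lambda_h^{1+\eta}),
$$
*and also $\operatorname{Var}U\to1$ and $\mathbf E|U|^{2+\eta}=O(1)$.*

*Proof.* Since $(\log t)/t$ decreases for $t\ge e$, we have $e^{\lambda t}\le C(1+|t|)^\eta$ for $t\le h$. Hence $\mathbf E[|\xi|^{2+\eta}e^{\lambda\xi_+};\xi\le h]\le C$.

For $i=0,1,2$, expand the exponential in $\mathbf E[\xi^ie^{\lambda\xi};\xi\le h]$ to order $2-i$, using
$$
\Big|e^u-\sum_{l\le r}u^l/l!\Big|\le C|u|^{r+\eta}e^{u_+}.
$$
Then remove the truncation, using $\mathbf E[|\xi|^l;\xi>h]\le Ch^{l-2-\eta}$. The three expectations equal $1+\lambda^2/2$, $\lambda$ and $1$, with errors $O(\lambda_h^{2+\eta-i})$. ∎

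Let $X$ have law $e^{\lambda t}G(dt)/B(\lambda)$ on $(\delta M,M]$, and let $D=\lambda(M-X)$ be its scaled shortfall.

**Lemma 2 (big summands).** *Let $1\ll\theta\ll M$ and $\beta=(\alpha/\theta)^w$. Then*
$$
B(\lambda)=pe^\theta\Big(w+\frac{\alpha+o(1)}\theta\Big),\qquad \mathbf P(D>0)=O(\beta).
$$
*For continuous $f$ of polynomial growth with $f(0)=0$,*
$$
\mathbf Ef(D)=\beta\Big(\int_0^\infty f(u)e^{-u}du+o(1)\Big).
$$
*In particular, $\mathbf ED\sim\beta$ and $\operatorname{Var}D\sim(1+w)\beta$.*

*Proof.* Let $\nu$ be the image of $\frac\theta{\alpha p}F|_{(\delta M,M]}$ under $t\mapsto\lambda(M-t)$. By (3.2), $\nu[0,u]\to u$ for each $u>0$, and $\nu[0,u]\le C(u+1)$ for all $u$. So $\int f(u)e^{-u}\nu(du)\to\int_0^\infty f(u)e^{-u}du$ for every continuous $f$ of polynomial growth. Adding the atom $wp$ at $M$ gives all the claims. ∎

Call a triangular array of independent centred variables $Z_l$ *regular* if the following hold uniformly in $l$, in all sufficiently late rows:

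(a) $\mathbf E|Z_l|^{2+\eta}\le C\,\mathbf EZ_l^2$;

(b) for each fixed $T$, $|\mathbf Ee^{itZ_l}|\le\exp(-c_Tt^2\,\mathbf EZ_l^2)$ for $|t|\le T$.

Arrays of centred copies of $\lambda U$ and $-D$ from Lemmas 1 and 2 are regular. Condition (a) follows from those lemmas. For (b), let $Y,Y'$ be independent copies of one of these variables. For $|t|\le T$,
$$
1-|\mathbf Ee^{itY}|^2\ge ct^2\,\mathbf E\big[(Y-Y')^2;\ |Y-Y'|\le1/T\big].
$$
For $Y=\lambda U$, the last expectation is asymptotic to $2\lambda^2$. For $Y=-D$, it is at least $c_T\beta$: use the exponential limit of $D$ if $w=0$, and restrict to $Y'=0$ if $w=1$.

The next lemma uses Stone's smoothing method [14].

**Lemma 3.** *Let $Z$ be the row sum of a regular array, with variance $v\to\infty$. Uniformly in $y$,*
$$
\mathbf E\psi(Z+y)=\phi_v(y)+o(v^{-1/2}),\qquad \mathbf E\psi(Z+y)\le\frac{Cv^{-1/2}}{1+y^2/v}.
$$

*Proof.* By (a) and Lyapunov's theorem, $Z/\sqrt v\Rightarrow\zeta$. Let $f$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion, (b) and dominated convergence give
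$$
\mathbf Ef(Z+y)=\phi_v(y)\int f+o(v^{-1/2})
$$
uniformly in $y$. The function $\psi$ lies between two such functions whose integrals are arbitrarily close to $1$; see [8]. This proves the first claim.

By (a), the individual variances are bounded. So $Z$ splits into two independent subsums, each of variance at least $v/3$. Taking $f\ge\mathbf 1_{[0,1]}$ above shows that each subsum gives mass at most $Cv^{-1/2}$ to any unit interval.

If $Z\in[u,u+1]$, one subsum has modulus at least $(|u|-1)/2$. Chebyshev's inequality and independence give
$$
\mathbf P(Z\in[u,u+1])\le Cv^{-1/2}(1+u^2/v)^{-1}.
$$
Sum this over $u=l-y$, $l\ge0$, with weights $e^{-l}$. ∎

Put $\gamma=\eta/3$ and $L_{m,h}(y)=\mathbf P(S_m>y,\ \max_{l\le m}\xi_l\le h)$.

**Lemma 4.** *Let $n=O(M^2)$, $cn\le m\le n$ and $h\ge M^{1-\gamma}$. For $0\le\lambda\le\lambda_h$,*
$$
A_h(\lambda)^m\sim e^{m\lambda^2/2},\qquad m\,\mathbf EU=m\lambda+o(\sqrt m).
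$$
*Moreover, $L_{m,h}(y)\sim\bar\Phi(y/\sqrt m)$ uniformly for $y\le m\lambda_h$. For $y\ge m\lambda_h$, both of these quantities are at most $2e^{-\lambda_hy/2}$.*

*Proof.* Since $(1-\gamma)(2+\eta)>2$, we have $n\lambda_h^{2+\eta}\to0$ and $nV(h)\to0$. The first two claims follow from Lemma 1.

If $y/\sqrt m$ is bounded above, use the central limit theorem. If $\sqrt m\ll y\le m\lambda_h$, use (3.1) with $\lambda=y/m$ and Lemma 3. They give $L_{m,h}(y)\sim e^{-y^2/(2m)}(2\pi y^2/m)^{-1/2}$. The last claim is Chernoff's bound at $\lambda_h$. ∎

## 4. Proof of Theorem 1

**The tilt.** The measure $G$ has negative mean. Lemma 1 applies with $h=\delta M$ whenever $\theta\le(\alpha+1)\log M$. At $\theta=(\alpha+1)\log M$, Lemmas 1 and 2 give $A_h\to1$ and $B\to\infty$, so the tilted mean is asymptotic to $M$. The solution $\lambda>0$ therefore exists, and it satisfies $\theta\le(\alpha+1)\log M$.

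Since $\mathbf EU=O(M^{-1}\log M)$, the equation for $\lambda$ reads
$$
z=\mu-\mu\,\mathbf ED/\theta+O(nM^{-2}\log M).\tag{4.1}
$$
If $\theta\to\infty$, this gives $q\le1-\varepsilon_0/2$. If $\theta$ is bounded, then $q=O(p)$. In both cases $n-\mu\ge cn$. Together with (4.1) and the bound on $\theta$, this yields $\rho\ge c\chi$. In particular, $\rho$ is bounded below.

**The factor $\Theta$.** If $\mu=o(\rho)$, Chebyshev's inequality gives $\Theta\to1$. If $\mu$ and $\rho$ are bounded, then $\Theta$ is bounded, and the term $j=0$ bounds it away from zero.

Now let $\mu\to\infty$, and put $s^2=\mu(1-q)$. The local de Moivre–Laplace theorem approximates $\omega_j$ by $\phi_{s^2}(j-\mu)$, with uniform error $o(1/s)$ and summed absolute error $o(1)$. Multiplying the two normal densities gives
$$
\Theta=\vartheta(\mu,r)+o(1),\qquad 1/r=1/\rho+1/s^2.
$$
These three cases prove all the assertions about $\Theta$.

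**Bounded $\theta$.** Here $\mu=O(np)=o(n/M^2)$, so $\Theta\to1$. Apply Lemma 1 with $h=M$. The atom at $M$ changes the tilted moments of order at most $2+\eta$ by $o(1)$. Hence $Z=\lambda(\sum_lX_l-x)$ in (3.1) is the sum of a regular array, it has variance $v$, and $Z/\sqrt v\Rightarrow\zeta$. It follows that
$$
\mathbf E\psi(Z)\sim\mathbf E\psi(\sqrt v\,\zeta)=e^{v/2}\bar\Phi(\sqrt v),
$$
by weak convergence if $v$ is bounded, and by Lemma 3 if $v\to\infty$. Thus $Q\sim\mathcal E$.

**The case $\theta\to\infty$.** Under the tilted law, $N=j$ has probability $\omega_j$. Given $N=j$,
$$
\lambda\Big(\sum_lX_l-x\Big)=Z_j+(j-\mu)\theta',\qquad \theta'=\theta-\mathbf ED-\lambda\mathbf EU\sim\theta.
$$
Here $Z_j$ is the sum of a regular array, with variance
$$
v_j=(n-j)\lambda^2\operatorname{Var}U+j\operatorname{Var}D.
$$
Use the same formula for $j=\mu$. Then
$$
v_\mu\sim\theta^2\rho\to\infty,\qquad v=v_\mu+\theta'^2\mu(1-q)\sim\theta^2\big(\rho+\mu(1-q)\big).\tag{4.2}
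$$

Put $K=\mu+v_\mu$, so that $K\ge c\theta\sqrt{\mu+\rho}$. Both $\lambda^2\operatorname{Var}U$ and $\operatorname{Var}D$ are at most $C\min(1,v_\mu/\mu)$, and hence at most $Cv_\mu/K$. Therefore $v_j\sim v_\mu$ uniformly for $|j-\mu|\le K^{3/4}$. By Bernstein's inequality, the other $j$ have total $\omega$-mass at most $2e^{-c\sqrt K}=o(1/K)$.

For $|j-\mu|\le K^{3/4}$, Lemma 3 gives
$$
\theta\,\mathbf E\psi\big(Z_j+(j-\mu)\theta'\big)=\phi_\rho(j-\mu)+\epsilon_j,\qquad
|\epsilon_j|\le\rho^{-1/2}\min\Big\{o(1),\ \frac C{1+(j-\mu)^2/\rho}\Big\}.
$$
Thus $\max|\epsilon_j|=o(\rho^{-1/2})$ and $\sum|\epsilon_j|=o(1)$. Since $\max\omega_j\le C\mu^{-1/2}$, we get $\sum\omega_j|\epsilon_j|=o((\mu+\rho)^{-1/2})$. By (3.1),
$$
\sum_j\Big|\frac{\theta\,Q\,\mathbf P^*(N=j)}{e^{-\lambda x}\varphi(\lambda)^n}-\omega_j\phi_\rho(j-\mu)\Big|=o\big((\mu+\rho)^{-1/2}\big).
$$
Since $\Theta\asymp1$, this proves the total variation statement. Combined with (4.2) and $e^{v/2}\bar\Phi(\sqrt v)\sim(2\pi v)^{-1/2}$, it also proves $Q\sim\Theta\mathcal E$. ∎

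## 5. Proof of Theorem 2

### Preparations

Let $\Gamma_a$ be the sum of a Poisson($a$) number of independent standard exponential variables, independent of $\zeta$. For $u>0$,
$$
\mathbf E\psi(u-\Gamma_a)=e^{-a-u}\sum_{l\ge0}\frac{(au)^l}{(l!)^2}.
$$
Hence $J_1(a,b)=\mathbf E\psi(\sqrt b\,\zeta+a-\Gamma_a)$. This representation has three consequences.

* As $a+b\to\infty$, $J_1\sim(2\pi(2a+b))^{-1/2}$. To see this, split the infinitely divisible variable into $\lceil a+b\rceil$ i.i.d. pieces and apply Lemma 3.
* $J_1$ extends to a positive continuous function on $[0,\infty)^2\setminus\{(0,0)\}$, because the variable has no atom at $0$.
* As $a,b\to0$, $J_1=\Phi(a/\sqrt b)+o(1)$.

In particular, $J_1\asymp(1+a+b)^{-1/2}$. Note also that $T_j\le\mathcal C_j$ for both values of $w$.

Set
$$
h=M/z^8,\qquad u_0=M/z^4,\qquad \lambda^*=\lambda_h,\qquad \theta^*=\lambda^*M\asymp z^8\log M.
$$
Then $V(h)\le z^Cp$ and $nV(h)\le M^{-c}$. Let $Q_j$ be the part of $Q$ with exactly $j$ summands above $h$. We show that, up to errors of total size $o(Q)$, the weight $Q_j$ equals $T_j+R\mathbf 1_{\{j=k\}}$ and is carried by $\{N=j\}$.

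We need two lower bounds on $Q$. Let $g=G[M-M/(4k+4),M]$, so that $g\ge p(w+c/z)$. Place $k+1$ summands in this interval, and require the others to be at most $h$ with positive sum. By Lemma 4,
$$
Q\ge\tfrac13\binom n{k+1}g^{k+1},\quad\text{and hence}\quad
\binom njg^j\le3M^{(\alpha+1)(k+1-j)}Q\quad(j\le k+1).\tag{5.1}
$$
For $w=1$, fix $r$. Place $r$ of the $k+1$ summands in $[M-M/(4r),M)$ and the rest at $M$. This gives $Q\ge c_r\binom n{k+1}p^{k+1}z^r$. Therefore
$$
\binom nkp^k\,\Pi\,z^A=o(Q)\quad\text{for every fixed }A\qquad(w=1).\tag{5.2}
$$

### Step 1: too many jumps

For $j>z+z^{7/8}$, (5.1) gives
$$
\max(Q_j,T_j)\le\binom njV(h)^j\le z^{Cz}M^{-c(j-k-1)}Q.
$$
Since $\log M\ge z^{1/4}$, these terms sum to $o(Q)$.

From now on $j\le z+z^{7/8}$. Write $m=n-j\ge cn$ and $y=x-jM$. The convex function $\log\mathcal C_j(\lambda)$ has derivative
$$
-y+m\lambda-j\,\mathbf ED/\lambda.\tag{5.3}
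$$
At $\theta=z^{1/20}$, this derivative divided by $M$ is at most
$$
j(1-cz^{-1/10})-z+Cz^{1/20}<0.
$$
Thus $\theta_j\ge z^{1/20}$.

Let $\tilde B(\lambda)=\int_{(h,M]}e^{\lambda t}G(dt)$. For $z^{1/20}\le\theta\ll M$, Lemma 2 gives
$$
0\le\tilde B/B-1\le V(h)e^{\delta\theta}/B\le e^{-c\theta}.\tag{5.4}
$$
In particular, $\tilde B^j\sim B^j$.

### Step 2: tilting a single term

Let $M^{1-\gamma}\le h'\le h$. Let $Q_j(h')$ be the part of $Q_j$ in which the other $m$ summands are at most $h'$.

*Claim. If $\lambda_j\le\lambda_{h'}$, then $Q_j(h')\sim T_j$, and all but $o(T_j)$ of this weight has $N=j$.*

Write $\lambda,\theta,a,b$ for $\lambda_j,\theta_j,a_j,b_j$. The vanishing of (5.3) says that $\lambda y=b-j\mathbf ED$. By (3.1) and Lemma 4, the part with $N=j$ is asymptotic to $\mathcal C_j\mathbf E\psi(W)$, where
$$
W=\Big(\lambda\sum_{l\le m}U_l-b\Big)+\Big(j\mathbf ED-\sum_{l\le j}D_l\Big).
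$$
We have $\mathbf EW=o(\sqrt b)$, $\operatorname{Var}W\sim b+(1+w)a$ and $j\mathbf ED=(1+o(1))a$. The first bracket, divided by $\sqrt b$, converges in law to $\zeta$.

If $a+b\to\infty$, Lemma 3 gives $\mathbf E\psi(W)\sim J_w(a,b)$. This is the only case for $w=0$, since either $a=j\ge z/2$, or $b\ge\lambda y\ge\theta z/2$.

Now let $w=1$ and $(a,b)\to(a_0,b_0)$. Lemma 2 gives $j(1-\mathbf Ee^{-sD})\to a_0s/(1+s)$ for $s>0$, so $\sum_lD_l\Rightarrow\Gamma_{a_0}$. If $(a_0,b_0)\ne(0,0)$, then $\mathbf E\psi(W)\to J_1(a_0,b_0)>0$. If $a_0=b_0=0$, all the $D_l$ vanish with probability tending to one, so $\mathbf E\psi(W)=\Phi(a/\sqrt b)+o(1)$. In every case $\mathbf E\psi(W)\sim J_w(a,b)$.

The part with $N\ne j$ has a summand in $(h,\delta M]$. By Chernoff's bound and (5.4), its weight is at most $Cze^{-c\theta}\mathcal C_j$. This is $o(T_j)$, because $a+b\le C(z+\theta^2)$ and $\theta\ge z^{1/20}$. The claim is proved.

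Taking $h'=h$ settles every $j$ with $\lambda_j\le\lambda^*$.

### Step 3: large tilts

Suppose $\lambda_j>\lambda^*$. By (5.3),
$$
m\lambda^*\le y+Cz/\lambda^*.\tag{5.5}
$$
Since $z/\lambda^*=o(u_0)$, we have $y>-u_0$. Lemma 2 also gives $B(\lambda^*)e^{-\theta^*}\le g$.

If $y\ge u_0$, then Chernoff's bound, (5.4), (5.5) and (5.1) yield
$$
\max(Q_j,T_j)\le2\,\mathcal C_j(\lambda^*)\le2\binom njg^je^{-\lambda^*y/2+Cz}\le e^{-\lambda^*y/4}Q.
$$
The last inequality holds because $\lambda^*y\asymp z^8(z-j)\log M$ and $z-j\ge z^{-4}$. These terms sum to $o(Q)$.

The only term left is $j=k$, in the case where $\lambda_k>\lambda^*$ and $|y|<u_0$. Call this case *exceptional*. In it, $m\lambda^*\le2u_0$ by (5.5). In the last two steps we take $j=k$.

### Step 4: censoring

Let $w=1$, $P=\binom nkp^k$ and $L=L_{m,h}$. Then $PL(y)\le Q$, and
$$
0\le\mathbf P(S_m>y)-L(y)\le nV(h)\le\Pi z^C.
$$
So (1.1) and (5.2) give
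$$
PL(y)=(1+o(1))\big(P\,\bar\Phi(y/\sqrt m)+R\big)+o(Q).\tag{5.6}
$$
Replacing $y\vee\sqrt m$ by $y\vee\sqrt n$ is harmless here, since the normal term dominates for $y\le\sqrt n$.

*Outside the exceptional case, $R=o(Q)$.* If $y\ge u_0$, this follows from (5.2) and Potter's bound. Otherwise $\lambda_k\le\lambda^*$, so $y\le m\lambda^*$ by (5.3). Lemma 4 then gives $L(y)\sim\bar\Phi(y/\sqrt m)$, and (5.6) gives $R=o(Q)$.

In the exceptional case, write
$$
Q_k=\binom nk\int L(y+u)\,\nu(du),
$$
where $\nu$ is the image of $(G|_{(h,M]})^{\otimes k}$ under $(t_l)\mapsto\sum_l(M-t_l)$. By Lemma 4 and (5.1), the range $u>3u_0$ contributes at most
$$
2\binom nkV(h)^ke^{-\lambda^*u_0}\le z^{Cz}M^{C-cz^4}Q=o(Q).
$$
By (3.2),
$$
p^k\le\nu\{0\}\le\nu[0,3u_0]\le p^k(1+Cz^{-4})^k\sim p^k.
$$
Hence $Q_k=(1+o(1))PL(y)+o(Q)$, and the main part has $N=k$. By (5.6), it remains to prove that $T_k\sim P\,\bar\Phi(y/\sqrt m)$.

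Take $\lambda=\lambda_k$, $a=a_k$ and $b=b_k$. Since $p\le B(\lambda)e^{-\theta}\le B(\lambda^*)e^{-\theta^*}$ and $k/\theta^*\to0$, we have
$$
\mathcal C_k\sim Pe^{-\lambda y+b/2},\qquad a\to0.
$$
Put $a'=k\mathbf ED=b-\lambda y$. Using $ue^{-u}\le e^{-u/2}$ and Lemma 2,
$$
0\le a'\le\frac kp\int_{(\delta M,M]}e^{-\lambda^*(M-t)/2}F(dt)=O(k/\theta^*)\to0.
$$
Tilting a normal variable gives
$$
\bar\Phi(y/\sqrt m)=e^{-\lambda y+b/2}\,\mathbf E\psi(\sqrt b\,\zeta+a').
$$
If $b$ tends to a limit in $(0,\infty]$, the last expectation is asymptotic to $J_1(a,b)$, by the properties of $J_1$ listed above. If $b\to0$, then $\lambda\to0$, so $a'\sim a$ by Lemma 2. Both quantities then equal $\Phi(a/\sqrt b)+o(1)$. This completes the case $w=1$.

### Step 5: truncation

Let $w=0$, in the exceptional case. Put $\lambda=\min(\lambda_k,M^{\gamma-1})$ and $h'=1/\lambda$, so that $M^{1-\gamma}\le h'\le h$.

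For $h'\le t\le h$, the derivative (5.3) is nonpositive at $1/t$. Hence $-y/t+m/(2t^2)\le Ck$, and Lemma 2 gives
$$
\mathcal C_k(1/t)\le\binom nk(Cpt/M)^k.\tag{5.7}
$$
Consider the part of $Q_k$ in which the largest of the other $m$ summands lies in $(t/2,t]$. By Chernoff's bound at $1/t$, Lemma 4 and (5.4), its weight is at most $CnV(t)\,\mathcal C_k(1/t)$. Sum over those $t=h,h/2,h/4,\dots$ that are at least $h'$. Potter's bound, (5.7) and (5.1) give
$$
Q_k-Q_k(h')\le\binom nk\Pi\,(Cp)^kz^{-8(k-\alpha-1)}\le z^{-7k+o(k)}Q=o(Q).
$$
If $\lambda=\lambda_k$, Step 2 applies to $Q_k(h')$. Otherwise, by (5.7) and (5.1),
$$
\max\big(Q_k(h'),T_k\big)\le2\,\mathcal C_k(\lambda)\le2\binom nk(CpM^{-\gamma})^k=o(Q).
$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Fix $\epsilon\in(0,1/4)$ so small that, with $h=\epsilon M$,
$$
e^{-\lambda_hM/4}=h^{-\eta/(4\epsilon)}=o(p^{k+1}).
$$
Split $H=H_0+H_1$, where $H_1=G|_{(h,M]}$. With $m=n-j$, the part of $Q$ having exactly $j$ summands above $h$ is
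$$
Q_j=\binom nj\int L_{m,h}(x-t)\,H_1^{*j}(dt).
$$
The terms with $j\ge k+2$ sum to $O(\Pi^{k+2})$.

The measures $H_1(M\,\cdot)/p$ converge weakly to $\alpha t^{-\alpha-1}dt+w\delta_1$ on $[\epsilon,1]$. The $(k+1)$-fold convolution of this limit charges $(z_0,\infty)$ and has no atom at $z_0$. Since $S_m/M\to0$ in probability,
$$
Q_{k+1}\sim\frac{n^{k+1}}{(k+1)!}H_1^{*(k+1)}(x,\infty)\asymp\Pi^{k+1}.
$$
We may therefore discard errors $o(\Pi^{k+1})$.

For $j<k$, only arguments $y=x-t\ge M/2$ occur. For these, Lemma 4 gives
$$
L_{m,h}(y)=(1+o(1))\bar\Phi(y/\sqrt m)+o(\Pi^{k+1}).
$$
For $j=k$, inclusion–exclusion and regular variation give, uniformly in $y$,
$$
\mathbf P\big(S_m>y,\ \max_l\xi_l>h\big)=m\,\mathbf EV\big(h\vee(y-S_{m-1})\big)+O(\Pi^2)=mV(h\vee y)+o(\Pi).
$$
Subtracting this from (1.1) gives
$$
L_{m,h}(y)=(1+o(1))\big[\bar\Phi(y/\sqrt m)+nH_0(y,\infty)\big]+o(\Pi).
$$
Since $(k-1+2\epsilon)M<x$,
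$$
H^{*(k+1)}(x,\infty)=H_1^{*(k+1)}(x,\infty)+(k+1)\,H_1^{*k}*H_0(x,\infty).
$$
So $Q_{k+1}$ and the $H_0$ part of $Q_k$ together give the last term of the theorem.

It remains to evaluate the normal terms. The term $j=0$ is already in the required form. For $1\le j\le k$, put $y=x-jM\ge-o(M)$, $W=\sqrt m\,\zeta-y$ and $\nu_j(u)=H_1^{*j}(jM-u,\infty)$. Then
$$
\int\bar\Phi\big((x-t)/\sqrt m\big)H_1^{*j}(dt)=\mathbf E\nu_j(W).
$$
The function $\nu_j$ vanishes for $u\le0$. By (3.2),
$$
\nu_j(u)\sim p^jf_j(u/M)\quad(1\ll u\ll M),\qquad \nu_j(u)\le Cp^jf_j\big((u+1)/M\big)\quad(u>0).
$$

Put $s=\sqrt n+|y|$ if $y\le\sqrt n$, and $s=n/y$ otherwise. Given $W>0$, the variable $W/s$ is tight in $(0,\infty)$ and has bounded moments of every order. If $y\le n^{3/4}$, then $1\ll s\ll M$, and so $\mathbf E\nu_j(W)\sim p^j\,\mathbf Ef_j(W/M)$, as required.

If $y>n^{3/4}$, both of these expressions are at most $Cp^jf_j(y/M)\exp(-y^{2/3}/2)$. For $y\ge h/2$, this is $o(p^{k+1})$. For $y<h/2$, we have $j=k$, and the bound is negligible compared with
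$$
H_1^{*k}*H_0(x,\infty)\ge\nu_k(y/2)\,F(3y/2,2y]\ge cp^kf_k(y/M)V(y).
$$
In either case the replacement does not affect the asymptotics. ∎

## 7. Proofs of Theorems 4 and 5 and Corollary 6

The function $j\mapsto\log\mathcal C_j$ is concave, being an infimum of concave functions. We use this in both theorems.

### Proof of Theorem 4

Let $j_0=\lceil z\rceil$ and $K=\binom n{j_0}\big(p(\alpha/\ell)^{1-w}\big)^{j_0}$. For fixed $r\in\mathbb Z$ and $t>0$, Lemma 2 gives
$$
\frac1\ell\log\frac{\mathcal C_{j_0+r}(t\ell/M)}K\to-r+(r+d)t+\frac{\sigma t^2}2+\kappa e_w(t).
$$

The infima over $t$ also converge. This is immediate if $\mathcal F(r)=-\infty$. Otherwise the limit tends to $+\infty$ as $t\to\infty$, because $r+d\ne0$. Convexity then gives locally uniform convergence on $(0,\infty)$ and bounded minimisers. For small $t_0$, the left side on $[0,t_0]$ is at least its value at $t_0$ minus $Ct_0$, because $B(\lambda)e^{-\theta}$ decreases in $\lambda$. Hence
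$$
\ell^{-1}\log(\mathcal C_{j_0+r}/K)\to\mathcal F(r).
$$

Put $j_*=j_0+r_*$. By concavity, $\sum_{j\ne j_*}\mathcal C_j\le e^{-c\ell}\mathcal C_{j_*}$. Since $z^{1/20}\le\theta_{j_*}=O(\ell)$, we have $T_{j_*}\ge\ell^{-C}\mathcal C_{j_*}$. The exceptional case of Section 5 does not occur, because $0<d<1$, so $R=o(Q)$. Theorem 2 now gives $\mathbf P^*(N=j_*)\to1$.

For $\sigma=0$, we have $\mathcal F(r)=-\infty$ when $r<0$. For $r\ge0$,
$$
\mathcal F(r)=2\sqrt{\alpha\kappa(r+d)}-r\quad(w=1),\qquad
\mathcal F(r)=\kappa\log(r+d)-r+\text{const}\quad(w=0).
$$
In both cases $\mathcal F(r+1)-\mathcal F(r)$ has the sign of $\kappa-\kappa_r$. ∎

### Proof of Theorem 5(1)

The assumption on $M$ implies $n\log M=o(M^2)$. Here $\tau\sim\ell$ and $\Lambda:=\alpha^wz/\ell^{1+w}\to\infty$. Let $I=\{j:\Lambda/2\le j-z\le2\Lambda\}$. By (5.3) and Lemma 2, uniformly on $I$,
$$
\theta_j\sim\ell\Big(\frac\Lambda{j-z}\Big)^{1/(1+w)},\qquad T_j\asymp(\Lambda\ell)^{-1/2}\,\mathcal C_j.\tag{7.1}
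$$
Define
$$
r_j(\lambda)=\frac{\mathcal C_{j+1}(\lambda)}{\mathcal C_j(\lambda)}=\frac{n-j}{j+1}B(\lambda)e^{-\lambda^2/2}.
$$
For $j\in I$ and $\theta\asymp\ell$, we have $\log r_j(\lambda)=\theta-\ell+o(\ell)$. The definition of the minima gives
$$
r_j(\lambda_{j+1})\le\mathcal C_{j+1}/\mathcal C_j\le r_j(\lambda_j).
$$

Fix a small $\epsilon>0$. By (7.1) and concavity, $\mathcal C_j$ increases by a factor at least $e^{c\ell}$ per step for $j-z\le(1-\epsilon)\Lambda$. It decreases by such a factor for $j-z\ge(1+\epsilon)\Lambda$.

For $w=1$ we have $\mathcal C_{k+1}\ge\binom n{k+1}p^{k+1}$, so
$$
R\le M^C\mathcal C_{k+1}\le e^{-c\ell\Lambda}\max_j\mathcal C_j.
$$
Theorem 2 and (7.1) now give $(N-z)/\Lambda\to1$ in probability.

Next fix $u>0$, and for $j\in I$ put $\lambda_\pm=\lambda_j\pm u/M$. On $[\lambda_-,\lambda_+]$, the second derivative of $\log\mathcal C_j$ with respect to $\theta$ is
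$$
(n-j)/M^2+j\operatorname{Var}D/\theta^2=o(1).
$$
Consequently,
$$
\mathcal C_{j+1}\mathcal C_{j-1}\le\mathcal C_j(\lambda_-)\,\mathcal C_j(\lambda_+)\,\frac{r_j(\lambda_-)}{r_{j-1}(\lambda_+)}\le\mathcal C_j^2\,e^{-2u+o(1)}.
$$
Since $u$ is arbitrary, $\mathcal C_{j+1}\mathcal C_{j-1}=o(\mathcal C_j^2)$ uniformly on $I$. So the largest $\mathcal C_j$ and its larger neighbour carry all but a fraction $o(1)$ of $\sum_j\mathcal C_j$. By (7.1), the same two indices carry asymptotically all the mass of $N$. ∎

### Proof of Theorem 5(2) and (3)

We first note that
$$
n=O(M^2),\ z\gg\log M\quad\Longrightarrow\quad\mu\sim z,\quad\theta\sim\log(z/\Pi).\tag{7.2}
$$
Indeed, (4.1) gives $\mu\to\infty$. Since $\Pi\to0$, this forces $\theta\to\infty$, and then (4.1) gives $\mu\sim z$. Finally, $\mu/(n-\mu)=B(\lambda)/A_{\delta M}(\lambda)$, so Lemmas 1 and 2 give $\log(z/\Pi)=\theta+O(\log\theta)$.

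In cases (2) and (3), Theorem 1 applies, and the error term in (4.1) is $o(1)$. Thus
$$
\rho\sim\frac{(2\alpha)^wz}{\tau^{2+w}}=o(\mu),\qquad \mu-z\sim\frac{\alpha^wz}{\tau^{1+w}}\gg\sqrt\rho.
$$
Since $\rho=o(\mu)$, the weights $\omega_j$ are asymptotic to their maximum for $|j-\mu|=O(\sqrt\rho)$. By Theorem 1, the law of $N$ is within $o(1)$, in total variation, of the law $\phi_\rho(j-\mu)/\vartheta(\mu,\rho)$ on $\mathbb Z$. We have $\rho\to\rho_0$ in case (2) and $\rho\to\infty$ in case (3). All the remaining assertions follow. ∎

### Proof of Corollary 6

The positive statements are the case $\chi\to\infty$ of Theorem 1.

Conversely, suppose $x_n\le AM(\log M)^{2+w}$ along a subsequence. Let $z/(\log M)^{2+w}$ range over $[A,2A]$. These values are admissible, since they give $z=o(n)$. By (7.2), we have $\mu\sim z$ and $\rho\asymp1$ there.

Since $\mu$ is continuous in $x$, we can choose $x$ in this range so that $\mu$ is an integer. Theorem 1 then gives
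$$
Q/\mathcal E\ge1+2e^{-2\pi^2\rho}-o(1),
$$
which stays away from $1$. ∎
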